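# The size of arbitrary macroscopic quantum superpositions from single-particle measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measurement-based size of a superposition of two $N$-particle branches is $N/n$, where $n$ is the number of randomly chosen particles on which a collective measurement identifies the branch. Single-particle measurements are known to do equally well when the branches are pure product states. We treat arbitrary branches, pure or mixed, with any amount of entanglement. For two-level particles, single-particle measurements on $O(n^{3/2}\log n)$ random particles come within any fixed margin of the best collective measurement on $n$, independently of $N$. The exponent $3/2$ is optimal, since certain branches built from Dicke states require $\Omega(n^{3/2})$ particles. For particles with more levels we obtain the exponent $5/3$. For large bosonic cats the two sizes agree up to a constant factor and a small change of precision.

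## I. Introduction

Experiments keep extending the superposition principle to larger systems, and each advance prompts the question of how close it comes to Schrödinger's cat. The number $N$ of particles is a poor answer, because the branches of a state $|A\rangle+|B\rangle$ may differ in only a few of them. Since Leggett's disconnectivity [1], effective sizes have been defined through decoherence and distillation [2], Fisher information [3] and coarse-grained detection [4]. Ref. [5] reviews these proposals.

Korsbakken, Whaley, Dubois and Cirac [6] defined the size as $N/n$, where $n$ randomly chosen particles are enough to identify the branch. Any collective measurement on these particles is allowed, and such measurements are out of reach when $n$ is large. Building on Acín *et al.* [7], they showed that a sequence of single-particle measurements does equally well if both branches are pure product states. They left the case of entangled branches open.

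Other known results do not settle it. Local measurements discriminate two pure states optimally if all $N$ particles are measured [8], but a small subset is in a mixed state. For mixed states of $n$ particles, data hiding can make the local bias exponentially smaller in $n$ than the collective one [9]. Accordingly, applying norm comparisons [10] or classical shadows [11] to disjoint groups of $n$ particles calls for exponentially many groups. De Finetti theorems, including the recent ones [12–14], assume permutation symmetry, whereas here the best measurement depends on which particles were drawn. Brandão and Harrow [15] dispense with symmetry, but their result concerns product approximations and does not compare the two kinds of measurement. We know of no earlier polynomial bound for general branches.

We show that random sampling limits data hiding to a polynomial effect, and for two-level particles we find the exact exponent. Section II defines the single-particle cat size and states the results. Section III gives the protocol and proves the upper bound. Section IV constructs cats that attain the exponent, and Section V treats bosons. Section VI lists open questions. Two derivations are placed in the appendices.

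## II. Collective and single-particle cat sizes

Consider $N$ particles of dimension $d\ge2$ and two equally likely branches $\rho_A,\rho_B$. The smallest error probability of a measurement on a subset $R$ is given by Helstrom's formula [16]. Its average over subsets of size $n$ is

$$P_E(n)=\mathbb E_{|R|=n}\Big[\tfrac12-\tfrac14\|\rho_A^R-\rho_B^R\|_1\Big].\tag{1}$$

Let $P_E^{\rm loc}(m)$ be the corresponding average for subsets of size $m$ when the particles are measured one after another, each of them once. Each measurement may depend on the earlier outcomes. In both cases the observer knows which particles were drawn but cannot choose them. Both error probabilities are nonincreasing in the subset size.

**Definition of the cat sizes.** *For $0<\delta<1/2$, let $n_{\min}$ and $m_{\min}$ be the least integers with $P_E(n_{\min})\le\delta$ and $P_E^{\rm loc}(m_{\min})\le\delta$. Then*

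$$C_\delta=N/n_{\min},\qquad C^{\rm loc}_\delta=N/m_{\min}.\tag{2}$$

*A size is zero if the corresponding integer does not exist.*

The first quantity is the measure of Ref. [6]. Clearly $C^{\rm loc}_\delta\le C_\delta$. Our main result is a converse.

**Theorem 1.** *Let $\alpha=3/2$ for $d=2$ and $\alpha=5/3$ for $d\ge3$. There is a universal constant $c$ such that, for all branches, all $n\ge1$ and all $0<\eta\le1$,*

$$P_E^{\rm loc}(m)\le P_E(n)+\eta\quad\text{whenever}\quad c\,d^3\eta^{-2-2\alpha}\,n^\alpha\ln\frac{dn}{\eta}\le m\le N.\tag{3}$$

For qubits this gives, with another universal constant $c'$,

$$C_{\delta+\eta}\ \ge\ C^{\rm loc}_{\delta+\eta}\ \ge\ \frac{c'\eta^5\,C_\delta}{\sqrt{n_{\min}}\,\ln(2n_{\min}/\eta)},\tag{4}$$

provided that the right-hand side is at least one. The square root cannot be avoided.

**Theorem 2.** *Fix $0<\delta<1/2$ and put $b=\lceil\ln(4/\delta)\rceil$. For every even $h\ge2b$ and every integer $s\ge1$ there are pure branches of $N=2bsh^2$ qubits such that, with $n=4b^2h$,*

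$$P_E(n)\le\delta,\qquad P_E^{\rm loc}(m)\ge\frac12-12\,b^{5/2}\frac{m}{n^{3/2}}\quad(n\le m\le N).\tag{5}$$

Some comments clarify the scope of these statements.

(i) The number of particles required in Eq. (3) does not grow with $N$. For fixed $\delta$ and $\eta$, every family of qubit cats with $C_\delta\gg N^{1/3}\ln^{2/3}N$ therefore has a diverging single-particle size $C^{\rm loc}_{\delta+\eta}$.

(ii) The branches may be mixed. The sizes then quantify how distinct they are. Coherence between them is a separate matter.

(iii) The theorems count measured particles. They assume a known description of the branches and do not bound the classical computation.

(iv) If the particles form the environment of a decohered two-state system, $C_\delta$ is a form of the redundancy studied in quantum Darwinism [17]. Access to such records has been analyzed in specific models [18]. Equation (4) applies to any qubit environment, however correlated.

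## III. A single-particle protocol for general branches

The protocol proceeds in rounds of two stages. The first stage applies a fixed measurement. The second measures each new particle in a frame aligned with its current conditional state, as in adaptive tomography [19].

The analysis has three steps. The first stage leaves little correlation between random particles. Weakly correlated particles can then be dephased with little loss of information about the branch. Finally, dephased particles can be replaced by a larger number of measured ones.

Throughout, logarithms are natural, $S(\cdot\|\cdot)$ is the relative entropy and $I$ is the mutual information. A set of random particles always comes with the list of their labels. On one particle we write

$$\mathcal D(X)=\mathbb 1\operatorname{tr}X/d,\qquad \mathcal N_\nu=(1-\nu)\,\mathrm{id}+\nu\mathcal D,$$

and $\mathcal P$ denotes complete dephasing in a given basis. These maps are unital and self-adjoint.

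### A. Quadratic error

Label the branches by $u=\pm1$ and allow arbitrary priors $\pi_u$. Let $\langle\cdot\rangle$ denote the expectation in $\rho_u$, averaged over $u$. For a system $R$ we use the minimum mean square error [20]

$$V(R)=\min_{O=O^\dagger\text{ on }R}\langle(u-O)^2\rangle.\tag{6}$$

It lies in $[0,1]$ and cannot decrease when a subsystem is discarded. If $R$ contains a classical record, $V$ is the average of its conditional values. For a purely classical record $F$ the minimizer is $\mathbb E[u|F]$.

In general, put $\rho=\sum_u\pi_u\rho_u^R$ and $\rho'=\sum_uu\pi_u\rho_u^R$. A minimizer solves $\rho O+O\rho=2\rho'$, so we may take $O_R=2\int_0^\infty e^{-t\rho}\rho'e^{-t\rho}dt$. Since $-\rho\le\rho'\le\rho$, we have $\|O_R\|\le1$.

If a system $Q$ is added, expanding the square around $O_R$ gives

$$V(R)-V(QR)=\max_{X=X^\dagger}\big[2\ell(X)-\langle X^2\rangle\big],\qquad \ell(X)=\operatorname{Re}\langle(u-O_R)X\rangle.\tag{7}$$

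The functional $\ell$ vanishes on operators acting on $R$ alone. The maximum is attained at $X=O_{QR}-O_R$, where $\ell(X)=\langle X^2\rangle=V(R)-V(QR)$.

### B. Removal of correlations by the first stage

Fix a finite weighted 2-design of rank-one projectors $\phi_o$ with weights $w_o$. For qubits, the six Pauli eigenstates will do. Let $\mathcal M$ be the measurement with elements $M_o=dw_o\phi_o$, and put $\hat\phi_o=(d+1)\phi_o-\mathbb 1$. The design property gives, for every operator $X$,

$$\sum_oM_o\operatorname{tr}(\hat\phi_oX)=X,\qquad \operatorname{tr}\hat\phi_o^2=d^2+d-1.\tag{8}$$

We write $\kappa=2d^3$.

**Lemma 1.** *Take any state of at least $T+2k$ particles, placed in random order, and let $0<\nu<1$. Draw $\tau$ uniformly from $\{0,\dots,T-1\}$, measure the first $\tau$ particles with $\mathcal M$, and apply $\mathcal N_\nu$ to the rest. Let $Q$ be one further particle and $R$ be $k$ others. In the state conditioned on the outcomes,*

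$$\mathbb E\,I(Q:R)\le\frac{2\kappa k}{T}\ln^2\frac{d^2}{\nu}.\tag{9}$$

The proof is in Appendix A. Conditioning on random sites to remove correlations is the method of Refs. [15,21]. What we need in addition is the nearly linear dependence on $k/T$ for the mutual information of *unmeasured* particles.

### C. Tolerance to dephasing

For $\gamma,\lambda>0$ with $6\gamma+\lambda\le1/2$, define the channel

$$\mathcal G=(1-\gamma-\lambda)\,\mathrm{id}+\gamma\mathcal P+\lambda\mathcal D.\tag{10}$$

**Lemma 2.** *Let $\omega$ be the state of a particle $Q$ and a system $R$, averaged over $u$. Let $\mathcal P$ dephase $Q$ in an eigenbasis of $\omega_Q$, and let $\tilde Q$ be the output of $\mathcal G$. Then*

$$V(R)-V(QR)\le2\big[V(R)-V(\tilde QR)\big]+32\gamma\,I(Q:R)_\omega+8\lambda.\tag{11}$$

*Proof.* Put $\Delta=V(R)-V(QR)$ and $X=O_{QR}-O_R$, so that $\|X\|\le2$. Since $\mathcal P$ fixes $\omega_Q\otimes\omega_R$,

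$$I=S(\omega\|\mathcal P\omega)+S(\mathcal P\omega\|\omega_Q\otimes\omega_R)\ge\big\|\sqrt\omega-\sqrt{\mathcal P\omega}\big\|_2^2.$$

The last step uses $S(\rho\|\sigma)\ge-2\ln\operatorname{tr}\sqrt\rho\sqrt\sigma$. The triangle inequality now gives

$$y:=\langle\mathcal P(X^2)\rangle=\big\|X\sqrt{\mathcal P\omega}\big\|_2^2\le2\Delta+8I.$$

Inserting $-\mathcal PX$ in Eq. (7) and using $(\mathcal PX)^2\le\mathcal P(X^2)$, we find $2\ell(\mathcal PX)\ge-\Delta-y$. Also $\ell(\mathcal DX)=0$. Using the estimator $O_R+X$ on $\tilde QR$ therefore yields

$$\begin{aligned}V(R)-V(\tilde QR)&\ge2\ell(\mathcal GX)-\langle\mathcal G(X^2)\rangle\\&\ge(1-\gamma-\lambda)\Delta-\gamma(\Delta+2y)-4\lambda\\&\ge(1-6\gamma-\lambda)\Delta-16\gamma I-4\lambda.\qquad\blacksquare\end{aligned}$$

### D. Replacement of noisy particles by measured ones

Given a basis $\{|a\rangle\}$, put $d_*=d-\frac12$. The *aligned measurement* has the elements

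$$E_a=\frac{|a\rangle\langle a|}{2d_*},\qquad E_{ab\zeta}=\frac{(|a\rangle+\zeta|b\rangle)(\langle a|+\bar\zeta\langle b|)}{4d_*},\tag{12}$$

where $a<b$ and $\zeta\in\{\pm1,\pm i\}$. For a qubit this is a random Pauli measurement whose $z$ axis is the given basis. Similar pairwise measurements appear in tomography [22].

**Lemma 3.** *Assign a basis to each particle, and let*

$$\Gamma=\frac{20}{\gamma}\ \ \text{if }d=2\text{ and }\lambda=\gamma^2,\qquad \Gamma=\frac{3d^{3/2}}{\sqrt{\gamma\lambda}}\ \ \text{otherwise}.\tag{13}$$

*In a first experiment, each particle is independently kept with probability $p$ and sent through $\mathcal G$. In a second, each particle is independently given the aligned measurement with probability $q=\Gamma p\le1$. For all branches and priors, the classical record of the second experiment has $V$ no larger than the quantum output of the first.*

The proof is in Appendix B. It uses the fact that classical outcomes commute, so that their second moments can be compared with either ordering of an operator product. Interpolating between the two orderings produces the square root of $\lambda$.

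### E. Proof of Theorem 1

Fix $0<\varepsilon\le1$ and set

$$L=\Big\lceil\frac{8n}\varepsilon\Big\rceil,\qquad\nu=\frac\varepsilon{16n},\qquad\theta=\frac\varepsilon{256n},\qquad\beta=\ln\frac{d^2}\nu>4.$$

For $d=2$ take $\gamma=\theta^{1/2}/\beta$ and $\lambda=\gamma^2$. For $d\ge3$ take $\gamma=\theta^{1/3}/\beta$ and $\lambda=\theta$. In both cases $\lambda\le\theta$ and $6\gamma+\lambda\le1/2$. Finally let

$$T=\lceil4\kappa L\beta^2\gamma/\theta\rceil,\qquad T'=\lceil4L\Gamma\rceil,\qquad m_0=T+T'=O\big(d^3(n/\varepsilon)^\alpha\beta\big).$$

A round uses $m_0$ random particles. Its first stage is that of Lemma 1, with record $F$. Each remaining particle is assigned an eigenbasis of its reduced state, conditioned on $F$ and averaged over $u$. In the second stage, each of the next $T'$ particles passes through $\mathcal N_\nu$ and receives the aligned measurement. The other $T-\tau$ particles of the round are discarded.

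Let $V_n$ be the value of $V$ for $n$ random particles. We claim that, for all branches and priors, the full record $F'$ of the round satisfies

$$V(F')\le V_n+\varepsilon.\tag{14}$$

Let $v(k,l)$ be the value of $V$ for $F$ together with $k+l$ further random particles. All of these have passed through $\mathcal N_\nu$, and $l$ of them also through $\mathcal G$. Lemma 1 with $2L$ in place of $k$, together with data processing, bounds their mean mutual information with one more particle by $\theta/\gamma$ whenever $k+l\le2L$. Lemma 2 then gives, for $k<n$ and $l<L$,

$$v(k,l)-v(k+1,l)\le2\,[v(k,l)-v(k,l+1)]+40\theta.$$

Average this over $l$ and sum it over $k$. Since $v(0,L)\le v(0,l)$ and $v(n,l)\le v(n,0)$, we obtain

$$v(0,L)\le v(n,0)+2n/L+40n\theta.$$

Moreover $v(n,0)\le V_n+4n\nu$. Indeed, $\mathcal N_\nu^{\otimes n}$ acts trivially with probability at least $1-n\nu$, and $(u-O_R)^2\le4$.

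Now condition on $F$ and apply Lemma 3 to the $N-\tau$ remaining particles, with $p=2L/(N-\tau)$. Then $q\le1$ because $N-\tau\ge T'$. By Chebyshev's inequality, fewer than $L$ particles are kept with probability at most $2/L$, and more than $T'$ are measured with probability at most $1/(2L)$. Each of these sets is uniform given its size, and $V$ is monotone in that size. Hence

$$V(F')\le v(0,L)+\frac2L+\frac1{2L}\le V_n+\varepsilon\Big(\frac14+\frac14+\frac5{32}+\frac14+\frac1{16}\Big),$$

which proves Eq. (14).

To pass to error probabilities, take $\varepsilon=\eta^2$ and run $r=\lceil\eta^{-2}\rceil$ rounds. Each round uses the posterior probabilities and conditional states left by the earlier ones. Let $F_j$ be the record after $j$ rounds. For some $j<r$ we have $V(F_j)-V(F_{j+1})\le1/r$. If $R$ consists of $n$ further random particles, Eq. (14) gives $V(F_{j+1})\le V(F_jR)+\eta^2$. Therefore

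$$V(F_j)-V(F_jR)\le2\eta^2.$$

Let $f=\mathbb E[u|F_j]$, and let $O$, with $O^2=\mathbb 1$, be the Helstrom observable on $R$ for the original branches. Inserting real multiples of $O$ in Eq. (7) gives $|\langle(u-f)O\rangle|\le\sqrt2\,\eta$. Averaged over the record, $R$ is a uniform subset in its original state, so

$$1-2P_E(n)=\langle uO\rangle\le\mathbb E|f|+\sqrt2\,\eta.$$

Guessing the sign of $f$ thus fails with probability $(1-\mathbb E|f|)/2\le P_E(n)+\eta$. At most $rm_0$ particles were used, which proves Theorem 1. $\blacksquare$

## IV. Application to cats built from Dicke states

We now prove Theorem 2. The mechanism is the one Tsang found for weak thermal light [23]: local measurements see the phase of a shared, rare excitation only at second order in its probability.

Divide the qubits into $2bh$ blocks of size $g=sh$, each with a left and a right half. Let $|D\rangle$ be the symmetric Dicke state of a block with $s$ excitations. Let $|D'\rangle$ be obtained from it by applying $\sigma_z$ to every qubit of the right half. The branches are

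$$|A\rangle=|D\rangle^{\otimes2bh},\qquad|B\rangle=|D'\rangle^{\otimes2bh}.\tag{15}$$

*Collective measurements.* A sample of $n=4b^2h$ qubits misses a given half with probability at most $e^{-b}\le\delta/4$. By Markov's inequality, with probability at least $1-\delta$ it meets both halves of at least $bh$ blocks.

In each such block, test one left–right pair for the singlet. In branch $A$ it never occurs. In branch $B$ it occurs independently in each block, with probability $2s(g-s)/[g(g-1)]\ge1/h$. Hence $P_E(n)\le(\delta+e^{-b})/2\le\delta$.

*Single-particle measurements.* Suppose that block $j$ contributes $k_j$ qubits, and put $\Sigma=\sum_j(k_j/h)^2$. We show that the two outcome distributions differ by at most $3\sqrt\Sigma$ in total variation. We may assume $\Sigma\le1/4$, since otherwise this is trivial.

The reduced state of $k$ qubits of a block is block diagonal in the excitation number. One excitation has weight $w\le k/h\le1/2$, and two or more have weight at most $k^2/(2h^2)$. Moving the latter weight to the vacuum $|0\rangle$, in all blocks and both branches, changes the total variation by at most $\Sigma$. The block states become

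$$\sigma_\pm=(1-w)|0\rangle\langle0|+\frac wk\big(|l\rangle\pm|r\rangle\big)\big(\langle l|\pm\langle r|\big).$$

Here $|l\rangle$ and $|r\rangle$ are the unnormalized sums of single excitations on the sampled left and right qubits. Let $|lr\rangle$ be the sum of all states with one excitation on each side. Its squared norm is at most $k^2/4$.

Consider a POVM $\{|\phi\rangle\langle\phi|\}$ of unnormalized product vectors on the block, with outcome probabilities $P_\pm(\phi)$. Each such vector satisfies

$$\langle\phi|l\rangle\langle\phi|r\rangle=\langle\phi|0\rangle\langle\phi|lr\rangle.$$

Thus $|P_+-P_-|\le(4/h)|\langle\phi|0\rangle\langle\phi|lr\rangle|$, while $P_-\ge\frac12|\langle\phi|0\rangle|^2$. It follows that

$$S(P_+\|P_-)\le\sum_\phi\frac{(P_+-P_-)^2}{P_-}\le\frac{32}{h^2}\sum_\phi|\langle\phi|lr\rangle|^2\le\frac{8k^2}{h^2}.\tag{16}$$

Any sequential protocol on the whole sample can be refined to a POVM of product vectors $\bigotimes_j|\phi_j\rangle$. Its log-likelihood ratio is a sum over blocks. For fixed $j$, the operators $|\phi_j\rangle\langle\phi_j|\prod_{i\ne j}\langle\phi_i|\sigma_+^{(i)}|\phi_i\rangle$ form a product POVM on block $j$. Its relative entropy is the mean of the $j$th term under branch $A$. By Eq. (16) the total relative entropy is at most $8\Sigma$. Pinsker's inequality then bounds the original total variation by $\Sigma+2\sqrt\Sigma\le3\sqrt\Sigma$.

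For a random sample of $m\ge n$ qubits,

$$\mathbb E\,\Sigma\le\frac1{h^2}\Big(m+\frac{m^2}{2bh}\Big)\le\frac{m^2}{bh^3}.$$

Since $P_E^{\rm loc}(m)\ge\frac12-\frac32\sqrt{\mathbb E\Sigma}$, substituting $h=n/(4b^2)$ proves Eq. (5). $\blacksquare$

The argument covers all separable measurements, so returning to a particle several times does not help. For $s=1$ the blocks are W states, and $C_\delta=\Omega(N^{1/2})$ while $C_\delta^{\rm loc}=O(N^{1/4})$. Increasing $s$ shows that the gap persists for arbitrarily large $N$ at fixed $n$.

## V. Single-particle cat sizes for bosons

The cats of Section IV rely on distinguishable blocks. For bosons in a fixed number of modes the gap closes. This follows from two standard tools, and we include it because the bosonic protocol of Ref. [6] required each branch to occupy a single mode.

**Proposition.** *Let both branches be supported on the symmetric subspace, and put $m=\lceil8d(d+1)n/\eta^2\rceil$. If $N\ge8dm/\eta$, then $P_E^{\rm loc}(m)\le P_E(n)+\eta$. It suffices to apply $\mathcal M$ to each of the $m$ particles.*

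*Proof.* By the de Finetti theorem [12], the $m$-particle reduced state of each branch is within trace distance $2dm/N$ of a mixture of pure states $\psi^{\otimes m}$. The same then holds for $n$ particles, with the same mixture.

On $\psi^{\otimes m}$, let $\hat\rho$ be the mean of the observed operators $\hat\phi_o$. Equation (8) gives $\mathbb E\|\hat\rho-\psi\|_2^2\le d(d+1)/m$. As in projected least squares tomography [24], let $\hat\psi$ be the rank-one projector nearest to $\hat\rho$. Then

$$1-\operatorname{tr}\psi\hat\psi=\tfrac12\|\hat\psi-\psi\|_2^2\le2\|\hat\rho-\psi\|_2^2.$$

The mean trace distance between $\hat\psi^{\otimes n}$ and $\psi^{\otimes n}$ is therefore at most $\sqrt{2nd(d+1)/m}\le\eta/2$. In each branch, $\mathbb E\,\hat\psi^{\otimes n}$ lies within $\eta/2+4dm/N\le\eta$ of the true $n$-particle state. Simulating the Helstrom measurement classically on $\hat\psi^{\otimes n}$ completes the proof. $\blacksquare$

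No particle has to be addressed individually. The proposition applies in particular to the smeared two-mode branches used in Ref. [6] to model a condensate in a double well.

## VI. Conclusions and future work

The measurement-based cat size controls what single-particle measurements can achieve for every pair of branches. For two-level particles, giving up collective measurements on $n$ particles costs at most a factor of order $\sqrt n\log n$ at a fixed error margin, and some cats lose a factor of order $\sqrt n$.

We have not determined whether the logarithm is necessary. For $d\ge3$ we have shown only that the exponent lies between $3/2$ and $5/3$. The constants and the dependence on $\eta$ were not optimized, so Theorem 1 is a scaling law and not yet a practical recipe. It would also be useful to identify physical families of branches for which the conditional states needed by the protocol can be computed efficiently.

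## Appendix A: Derivation of the correlation bound

We first compare a depolarized particle with a measured one. Let $\rho,\sigma$ be states of a particle $Q'$ and an arbitrary system $R$, with $S(\rho\|\sigma)<\infty$. With both channels acting on $Q'$ and $0<\lambda<1$, we claim that

$$S(\mathcal N_\lambda\rho\|\mathcal N_\lambda\sigma)-S(\rho_R\|\sigma_R)\le\frac\kappa\lambda\big[S(\mathcal M\rho\|\mathcal M\sigma)-S(\rho_R\|\sigma_R)\big].\tag{A1}$$

Other reverse data processing inequalities are studied in Ref. [25]. We use Kosaki's formula [26],

$$S(\rho\|\sigma)=\int_0^\infty\Big(\frac1{1+t}-\Phi_t\Big)\frac{dt}t,\qquad\Phi_t=\min_Z\big[\operatorname{tr}\rho(\mathbb 1-Z)^\dagger(\mathbb 1-Z)+t^{-1}\operatorname{tr}\sigma ZZ^\dagger\big].$$

Inserting trial operators in a quadratic formula of this kind is also a step in Ref. [14].

Fix $t$, and let $Z_0$ be a minimizer for $(\rho_R,\sigma_R)$. For the depolarized pair, replacing $Z_0$ by $Z_0+X$ lowers the objective by $2\ell_t(X)-\Xi(X)$, where

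$$\begin{aligned}\ell_t(X)&=\operatorname{Re}\big[\operatorname{tr}\mathcal N_\lambda(\rho)(\mathbb 1-Z_0)^\dagger X-t^{-1}\operatorname{tr}\mathcal N_\lambda(\sigma)XZ_0^\dagger\big],\\ \Xi(X)&=\operatorname{tr}\mathcal N_\lambda(\rho)X^\dagger X+t^{-1}\operatorname{tr}\mathcal N_\lambda(\sigma)XX^\dagger.\end{aligned}$$

For the optimal $X$, both quantities equal the decrease $\Delta_t$.

For the measured pair, put $Y=\mathcal N_\lambda(X)$, $Y_o=\operatorname{tr}_{Q'}(\hat\phi_oY)$ and $\hat X=\sum_o|o\rangle\langle o|\otimes Y_o$. By Eq. (8), the linear term for $\hat X$ is again $\Delta_t$. The Cauchy–Schwarz inequality gives $Y_o^\dagger Y_o\le\operatorname{tr}(\hat\phi_o^2)\operatorname{tr}_{Q'}(Y^\dagger Y)$. Since $Y^\dagger Y\le\mathcal N_\lambda(X^\dagger X)$, this implies

$$\sum_oM_o\otimes Y_o^\dagger Y_o\le\kappa\,\mathcal D(X^\dagger X)\le\frac\kappa\lambda\,\mathcal N_\lambda(X^\dagger X).$$

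The same holds in the opposite order, so the quadratic term for $\hat X$ is at most $\kappa\Delta_t/\lambda$. The trial operator $Z_0+(\lambda/\kappa)\hat X$ therefore lowers the objective by at least $\lambda\Delta_t/\kappa$. Integration over $t$ proves Eq. (A1).

Next, let $\omega=\mathcal N_\lambda(\rho)$, where the noise acts on a particle $Q$, and define

$$J_Q(\omega)=S(\omega\|\mathcal D_Q\omega)+S(\mathcal D_Q\omega\|\omega)=\operatorname{tr}[(\omega-\mathcal D_Q\omega)\ln\omega].$$

We have $\lambda\mathcal D_Q\omega\le\omega\le d^2\mathcal D_Q\omega$. By operator monotonicity, $\ln\lambda\le\ln\omega-\ln\mathcal D_Q\omega\le\ln d^2$ on the common support. Since $\omega-\mathcal D_Q\omega=(1-\lambda)(\rho-\mathcal D_Q\rho)$,

$$0\le J_Q\le(1-\lambda)\ln(d^2/\lambda).\tag{A2}$$

Let $j(\tau,l)$ be the mean of $J_Q$ for the joint state of a random depolarized particle $Q$, the outcomes of $\mathcal M$ on $\tau$ others, and $l$ further depolarized particles. Add one more particle $Q'$, and apply Eq. (A1) to both relative entropies in $J_Q$. This gives

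$$j(\tau,l+1)-j(\tau,l)\le\frac\kappa\lambda\,[j(\tau+1,l)-j(\tau,l)].$$

Average over $\tau$, use Eq. (A2), and sum over $l$. For $K\le2k$ the result is

$$\mathbb E_\tau[j(\tau,K-1)-j(\tau,0)]\le\frac{\kappa(K-1)(1-\lambda)}{\lambda T}\ln\frac{d^2}\lambda.\tag{A3}$$

Now let $\omega$ be the conditional state of $K$ random particles after $\mathcal N_\lambda^{\otimes K}$, and let $\Theta(\lambda)=\mathbb E[\sum_iS(\omega_i)-S(\omega)]$ be its mean total correlation. The state has full rank and obeys $d\omega/d\lambda=(1-\lambda)^{-1}\sum_i(\mathcal D_i\omega-\omega)$. Hence

$$-\frac{d\Theta}{d\lambda}=\frac K{1-\lambda}\,\mathbb E_\tau[j(\tau,K-1)-j(\tau,0)].$$

Since $\Theta(1)=0$, integrating Eq. (A3) from $\nu$ to $1$ gives

$$\Theta(\nu)\le\frac{\kappa K^2}{2T}\ln^2\frac{d^2}\nu.$$

Finally, let $I_l$ be the mean mutual information between one particle and $l$ others. It is nondecreasing in $l$, and the chain rule gives $\Theta(\nu)=\sum_{l<K}I_l$. Taking $K=2k$, we find $kI_k\le\Theta(\nu)$, which is Eq. (9). $\blacksquare$

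## Appendix B: Derivation of the replacement lemma

*Construction of the estimator.* An operator on one output of the first experiment has the form $\mathbf X=X_0\oplus(X_0\mathbb 1+X)$, where the scalar $X_0$ is its value when the particle is absent. Call this algebra $\mathfrak A$. In the Heisenberg picture the channel is $\mathcal E(\mathbf X)=X_0\mathbb 1+p\,\mathcal GX$.

For the outcomes $z$ of the aligned measurement, define

$$h_a(X)=2d_*X_{aa},\qquad h_{ab\zeta}(X)=d_*(\zeta X_{ab}+\bar\zeta X_{ba}).$$

The sums of $\zeta$, $\zeta^2$ and $\zeta^3$ vanish, so

$$\sum_zE_zh_z(X)=X,\qquad\sum_zE_zh_z(X)h_z(Y)=d_*\mathcal P(XY+YX)=:H_1(X,Y).$$

Let $f_{\mathbf X}$ equal $X_0$ if the particle is not measured, and $X_0+(p/q)h_z(\mathcal GX)$ on outcome $z$. The mean of $f_{\mathbf X}f_{\mathbf Y}$ is the expectation value of the operator

$$K_w(\mathbf X,\mathbf Y)=X_0Y_0\mathbb 1+p\,(X_0\,\mathcal GY+Y_0\,\mathcal GX)+\frac{p^2}qH_w(\mathcal GX,\mathcal GY)\tag{B1}$$

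at $w=1$. Other values of $w$ are introduced below.

Extend $f$, $K_w$ and $\mathcal E$ to all particles by tensor products, and denote the latter two by $\mathbf K_w$ and $\boldsymbol{\mathcal E}$. Then $f_O$ is linear in $O$, real for Hermitian $O$, and $f_{\mathbb 1}=1$. It suffices to prove that, for every vector $\xi$ and Hermitian $O$,

$$\langle\xi|\mathbf K_1(O,O)|\xi\rangle\le\langle\xi|\boldsymbol{\mathcal E}(O^2)|\xi\rangle.\tag{B2}$$

Indeed, applying this to $u-O$ in the state $\rho_u$ shows that the classical estimator $f_O$ has quadratic error no larger than that of $O$.

*An analytic family.* For complex $w\ne0$ put $H_w(X,Y)=d_*[G_w(X,Y)+G_{1/w}(Y,X)]$. In the general case of Eq. (13) take $G_w(X,Y)=w\,\mathcal P(XY)$. In the qubit case take

$$G_w(X,Y)=(wX-\mathcal PX)(wY-\mathcal PY)+(\mathcal PX)(\mathcal PY).$$

Both choices give $G_1(X,Y)=\mathcal P(XY)$. For the second this holds because a product of two off-diagonal $2\times2$ matrices is diagonal. This is the only step that distinguishes qubits.

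*Bounds for one particle.* For $x=\sum_j\mathbf X_j\otimes v_j$ and $y=\sum_k\mathbf Y_k\otimes v_k'$ in $\mathfrak A\otimes\mathbb C^d$, define

$$[K_w](x,y)=\sum_{jk}\langle v_j|K_w(\mathbf X_j^\dagger,\mathbf Y_k)|v'_k\rangle,\qquad\|x\|_{\mathcal E}^2=\sum_{jk}\langle v_j|\mathcal E(\mathbf X_j^\dagger\mathbf X_k)|v_k\rangle.$$

Define $[H_w]$ in the same way, with arguments $\mathcal GX_j^\dagger$ and $\mathcal GY_k$. We also need

$$g(x)^2=\sum_{jk}\langle v_j|\mathcal G(X_j^\dagger X_k)|v_k\rangle,\qquad e(x)=\sum_j\mathcal E(\mathbf X_j)v_j,\qquad x_{abc}=\sum_j(\mathcal GX_j)_{ab}(v_j)_c,$$

and the vectors with components $\mu(x)_a=\sum_bx_{abb}$ and $\mu_0(x)_a=x_{aaa}$.

The Schwarz inequality for block matrices states that $[(\mathcal GX_j)^\dagger\mathcal GX_k]\le[\mathcal G(X_j^\dagger X_k)]$. Apply $\mathrm{id}$, $\mathcal P$ and $\mathcal D$ to it in turn. Since $\mathcal G-\gamma\mathcal P\mathcal G$ and $\mathcal G-\lambda\mathcal D\mathcal G$ are completely positive, we obtain

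$$\|\mu(x)\|^2\le g(x)^2,\qquad\|\mu_0(x)\|^2\le\sum_{ab}|x_{abb}|^2\le\frac{g(x)^2}\gamma,\qquad\sum_{abc}|x_{abc}|^2\le\frac{d\,g(x)^2}\lambda.\tag{B3}$$

We claim that on a suitable circle $|w|=w_0$,

$$|[H_w](x,y)|\le(\Gamma-2)\,g(x)g(y).\tag{B4}$$

In the general case,

$$[H_w]=d_*\sum_{ab}\big(w\,\overline{x_{abb}}\,y_{abb}+w^{-1}\,\overline{x_{aba}}\,y_{aba}\big).$$

With $w_0=\sqrt{d\gamma/\lambda}$, Eq. (B3) bounds this by $2d^{3/2}(\gamma\lambda)^{-1/2}g(x)g(y)$, as required.

In the qubit case, $[H_w]$ is $3/2$ times the sum of

$$w^2\langle\mu(x),\mu(y)\rangle-w\langle\mu(x),\mu_0(y)\rangle-w\langle\mu_0(x),\mu(y)\rangle+2\langle\mu_0(x),\mu_0(y)\rangle$$

and

$$w^{-2}\sum_{abc}\overline{x_{cba}}\,y_{abc}-w^{-1}\sum_{ab}\big(\overline{x_{bba}}\,y_{abb}+\overline{x_{abb}}\,y_{bba}\big)+2\langle\mu_0(x),\mu_0(y)\rangle.$$

Take $w_0=\gamma^{-1/2}$ and recall that $\lambda=\gamma^2$. In units of $g(x)g(y)/\gamma$, Eq. (B3) bounds the first expression by $5$ and the second by $4+2\sqrt2<7$. The total is at most $18\,g(x)g(y)/\gamma$, which proves Eq. (B4).

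Completing the square gives

$$\|x\|_{\mathcal E}^2=\|e(x)\|^2+p\,g(x)^2-p^2\|\mu(x)\|^2\ge\|e(x)\|^2+p(1-p)g(x)^2,$$

$$[K_w](x,y)=\langle e(x),e(y)\rangle-p^2\langle\mu(x),\mu(y)\rangle+\frac{p^2}q[H_w](x,y).$$

Since $q=\Gamma p\le1$, we have $p^2+(p^2/q)(\Gamma-2)\le p(1-1/\Gamma)\le p(1-p)$. The Cauchy–Schwarz inequality then yields

$$|[K_w](x,y)|\le\|x\|_{\mathcal E}\|y\|_{\mathcal E}\qquad(|w|=w_0).\tag{B5}$$

*Extension to all particles.* Equation (B5) says that $[K_w]$ is represented by a contraction on the Hilbert space defined by the seminorm $\|\cdot\|_{\mathcal E}$. A tensor product of contractions is a contraction. Evaluating it at $x=y=O\otimes\xi$, we find that the Laurent polynomial $\varphi(w)=\langle\xi|\mathbf K_w(O,O)|\xi\rangle$ obeys

$$|\varphi(w)|\le\langle\xi|\boldsymbol{\mathcal E}(O^2)|\xi\rangle\qquad(|w|=w_0).$$

By construction $K_{1/w}(\mathbf X,\mathbf Y)=K_w(\mathbf Y,\mathbf X)$, so $\varphi(1/w)=\varphi(w)$. The bound therefore also holds on $|w|=1/w_0$. The maximum principle on the annulus between the two circles extends it to $w=1$. This is Eq. (B2). $\blacksquare$
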